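\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lm}[1]{\big\|#1\big\|_{L^m(\Omega)}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}

\begin{document}
\title{Sharp rates for the particle approximation of nonlinear stochastic Fokker--Planck equations with singular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study moderately interacting particles with a singular kernel, driven by space-dependent idiosyncratic and environmental noises. For every moderate scaling $\beta\in(0,1)$, the $L^\infty_tL^q_x$ distance between the mollified empirical measure and the solution of the limiting SPDE is at most a constant times the initial error plus $N^{-\min(\beta/d,(1-\beta)/2)}$. Both exponents and the range of $\beta$ are optimal. For independent initial positions we find the exact asymptotics of the error, and no cut-off of the drift is needed. The proof couples the system with conditionally independent particles so that all but a small fraction of the trajectories coincide.
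\end{abstract}

\noindent{\bf MSC2010 subject classification:} 60H15, 60H30, 60K35.

\section{Introduction}

This article determines the rate at which the nonlinear stochastic Fokker--Planck equation
\begin{equation}\label{spde}
d\rho_t=\frac12\sum_{i,j=1}^d\partial_{ij}\big((\nu_t\nu_t^\top+\sigma_t\sigma_t^\top)^{ij}\rho_t\big)dt-\nabla\cdot\big(\rho_tF(\cdot,K*\rho_t)\big)dt-\nabla\rho_t\cdot\sigma_t\,dB_t
\end{equation}
on the torus $\Td$, $d\ge1$, is approximated by the particle system
\begin{equation}\label{particles}
dX^i_t=F\big(X^i_t,K*\rho^N_t(X^i_t)\big)dt+\nu_t(X^i_t)\,dW^i_t+\sigma_t(X^i_t)\,dB_t,\quad 1\le i\le N.
\end{equation}
Here $B,W^1,W^2,\dots$ are independent $d$-dimensional $(\mathcal F_t)$-Brownian motions, the initial positions are $\mathcal F_0$-measurable, and
\[
S^N_t=\avg\delta_{X^i_t},\qquad \rho^N_t=V^N*S^N_t,\qquad V^N=N^\beta V(N^{\beta/d}\,\cdot),\qquad\beta\in(0,1).
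\]

Knorst, Olivera and de Souza \cite[Theorem 2]{KOS} considered kernels that map $L^q$ into $C^\gamma$, with $q\ge2$ and $q>d$. They bounded the moments of $\sup_{t\le T}\|\rho^N_t-\rho_t\|_q$ by the initial error plus $N^{-\varkappa_0}$, where
\[
\varkappa_0=\min\Big(\frac{\beta\gamma}d,\ \frac12-\beta\Big(1+\frac1d-\frac1q\Big)\Big).
\]
Their theorem requires $\nu=\mathrm{Id}$, a coefficient $\sigma$ independent of $x$, and $\beta$ so small that $\varkappa_0>0$. In particular $\beta<1/2$.

Our first result is the same inequality for all $\beta\in(0,1)$ and space-dependent $\nu$ and $\sigma$, with the optimal exponent
\begin{equation}\label{rate}
\varkappa=\min\Big(\frac\beta d,\ \frac{1-\beta}2\Big).
\end{equation}
The second gives the exact size of the error for independent initial positions. Both follow from a third, which says that \eqref{particles} becomes a conditionally independent sample once a sparse set of trajectories is replaced.

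\subsection{Related literature}

Moderate interactions go back to Oelschl\"ager \cite{Oel}. Without common noise, Olivera, Richard and Toma\v sevi\'c \cite[Theorem 1.3]{ORT} developed the semigroup method of \cite{FLO} for singular kernels on $\mathbb R^d$. For $q\ge2$ they reach every exponent below $\min(\beta\gamma/d,\frac12-\beta(1-\frac1q))$; see \cite{KOS2,Hao} for further uses of this method. Thus \eqref{rate} improves their exponent too, on the torus, even when $\sigma=0$. For the porous medium equation, Kim and Park \cite{KP} treat the full moderate regime through its gradient flow structure.

With common noise, conditional propagation of chaos is proved in \cite{CF} for Lipschitz interactions, and entropy estimates are obtained in \cite{Nik,SZ}. For moderate interactions, the closest works after \cite{KOS} are the pathwise entropy estimates of \cite{OS,dS}. In \cite{OS}, $\sigma$ is still constant in space and $\beta<d/(2d+2)$, and the loss in rate and range relative to $\sigma=0$ is pointed out.

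Several of our tools are borrowed. Girsanov's theorem is applied to particle systems in \cite{Lac}, to finitely many particles at a time in \cite{JTT}, and to prove a Bernstein inequality in \cite{DH}. Rejection sampling with Girsanov weights is the basis of exact simulation \cite{BR}, and concentration for multiplicative systems goes back to Azuma \cite{Az}. Gaussian asymptotics of $L^q$ errors are classical for independent samples \cite{CH}. Appendix \ref{apB} uses commutators as in \cite{DL,KOS} and Bernstein's method for gradient bounds. To our knowledge, the simultaneous rejection sampling of all $N$ particles in Theorem \ref{coupling} is new.

\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\Td)$, $p'$ for the conjugate exponent, and $\|v\|_{t,p}=\sup_{s\le t}\|v_s\|_p$. The Bessel potential spaces are $H^\zeta_p$, and $H^1=H^1_2$. We set $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$ and
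\[
\eps=N^{-\beta/d},\qquad\delta=N^{-(1-\beta)/2},\qquad e_0=\|\rho^N_0-\rho_0\|_q,
\]
so that $V^N=V_\eps$. Conditional expectation given the path of $B$ is $\E^B$. Constants $C,c>0$ may depend on the data, on $T$, on $\beta$ and on the fixed exponents, but never on $N$.

An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $k$, its complement has probability at most $C_kN^{-k}$. Such bounds are always uniform in the parameters, so polynomially many events can be intersected. Since $\rho^N\le CN^\beta$, the exceptional events are negligible in moment estimates.

\subsection{Assumptions}

These are the standing assumptions of \cite{KOS}, without the condition $q>d$.
\begin{enumerate}
\item[$(\mathbf A^V)$] $V\in C^2(\mathbb R^d)$ is a probability density supported in $\{|x|<\frac12\}$.
\item[$(\mathbf A^F)$] $F:\Td\times\mathbb R^n\to\mathbb R^d$ is bounded by $L$ and $L$-Lipschitz.
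\item[$(\mathbf A^K)$] $K$ is $\mathbb R^n$-valued, and $\|K*f\|_{C^\gamma}\le C_K\|f\|_q$ for some $q\in[2,\infty)$, some $\gamma\in(0,1]$ and all $f\in L^q$.
\item[$(\mathbf A^c)$] $\nu,\sigma:[0,T]\times\Td\to\mathbb R^{d\times d}$ are measurable and bounded in $C^2(\Td)$ uniformly in time. The columns of $\sigma$ are divergence free, and $\nu\nu^\top\ge\lambda\,\mathrm{Id}$ with $\lambda>0$.
\end{enumerate}
By duality, $(\mathbf A^K)$ gives
\begin{equation}\label{Kreg}
K\in L^{q'},\qquad\|K(\cdot+h)-K\|_{q'}\le C|h|^\gamma .
\end{equation}
By Besov embedding, $K\in L^r$ for some $r\in(q',\infty)$, which we fix.

\subsection{Main theorems}

In all three theorems the four assumptions hold, $\beta\in(0,1)$, and $\rho$ is a solution of \eqref{spde} on $[0,T]$ in the sense of Definition \ref{defsol}.

\begin{thm}\label{main}
For every $m\ge2$ there is $C$ such that, for all $N$ and all initial positions,
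\begin{equation}\label{upper}
\Lm{\|\rho^N-\rho\|_{T,q}}\le C\Lm{e_0}+CN^{-\varkappa},
\end{equation}
with $\varkappa$ given by \eqref{rate}. Conversely, uniformly over all initial positions,
\begin{equation}\label{lower}
\Lm{\|\rho^N-\rho\|_{T,q}}\ge\big(\|V\|_2-o(1)\big)N^{-(1-\beta)/2}\qquad(N\to\infty).
\end{equation}
\end{thm}

For $\beta\ge d/(d+2)$ the error is therefore comparable to $\Lm{e_0}+N^{-(1-\beta)/2}$, whatever the model and the initial positions.

The other two statements involve the mean-field system at fixed $N$. Suppose that the $X^i_0$ are independent with laws $\pi_i$, possibly point masses. For a drift $\bar b$ depending only on $B$, consider
\begin{equation}\label{ref}
dY_t=\bar b_t(Y_t)\,dt+\nu_t(Y_t)\,dW_t+\sigma_t(Y_t)\,dB_t,
\end{equation}
where $W$ is a Brownian motion independent of $B$. Let $P^i$ be the law, given $B$, of the path of $Y$ started from $\pi_i$, and let $P^i_t$ be its marginal. Put $\mu_t=\frac1N\sum_iP^i_t$ and $u_t=V^N*\mu_t$. Unless stated otherwise, $\bar b$ is determined by
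\begin{equation}\label{selfcons}
\bar b_t=F(\cdot,K*u_t).
\end{equation}
Since $K*V^N$ is Lipschitz, \eqref{ref}--\eqref{selfcons} is a well-posed conditional McKean--Vlasov equation with initial law $\mu_0$ \cite[Section 2.1]{CD}. The flow $\mu$ solves \eqref{spde} with $K*V^N$ in place of $K$, so $u$ does not depend on the idiosyncratic noise.

\begin{thm}\label{exact}
Let the $X^i_0$ be independent with density $\rho_0$, let $m\ge2$, and put $\mathcal B_N=\|V^N*\rho-\rho\|_{T,q}$. Let $\mathcal N$ be the standard Gaussian law on $\mathbb R$.
\begin{enumerate}
\item[(i)] For large $N$,
\[
c\big(\delta+\Lm{\mathcal B_N}\big)\le\Lm{\|\rho^N-\rho\|_{T,q}}\le C\big(\delta+\Lm{\mathcal B_N}\big).
\]
\item[(ii)] If $\rho_0\in H^\zeta_q$ for some $\zeta>0$, then, uniformly in $t\le T$,
\[
\|\rho^N_t-\rho_t\|_q=\Big(\int_{\Td}\!\int_{\mathbb R}\big|u_t-\rho_t+\delta\|V\|_2\sqrt{\rho_t}\,z\big|^q\mathcal N(dz)\,dx\Big)^{1/q}+o(\delta).
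\]
This means that the supremum in $t$ of the remainder is $o(\delta)$ in $L^m(\Omega)$.
\item[(iii)] If $\rho_0\in H^1_q$ and $\beta>d/(d+2)$, then, with $c_q=(\int|z|^q\mathcal N(dz))^{1/q}$,
\[
\sup_{t\le T}\Big|N^{\frac{1-\beta}2}\|\rho^N_t-\rho_t\|_q-c_q\|V\|_2\|\rho_t\|_{q/2}^{1/2}\Big|\longrightarrow0\quad\text{in }L^m(\Omega).
\]
\end{enumerate}
\end{thm}

For $q=2$ the limit in (iii) is $\|V\|_2$, so the constant in \eqref{lower} is attained.

\begin{thm}\label{coupling}
Let the $X^i_0$ be independent, with $\|u_0\|_q\le R$ for a fixed $R$. Fix $0<\theta\le\frac\beta4(1-\frac1r)$ and put
\[
\kappa=N^{-(1-\beta/r)/2+\theta},\qquad\text{so that }\kappa\le N^{-\theta}\delta .
\]
On an extension of the probability space there are processes $\bar X^1,\dots,\bar X^N$ which, given $B$, are independent with laws $P^1,\dots,P^N$, and such that w.o.p.:
\begin{enumerate}
\item[(i)] $\bar X^i=X^i$ on $[0,T]$ for all but at most $4\kappa N$ indices $i$;
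\item[(ii)] with $\bar\rho^N_t=\frac1N\sum_iV^N(\cdot-\bar X^i_t)$, for all $t\le T$ and $x\in\Td$,
\[
|\rho^N_t(x)-\bar\rho^N_t(x)|\le C\kappa\,u_t(x)+C\delta^2\log^2N .
\]
\end{enumerate}
\end{thm}

\begin{rem}[Optimality]
The exponent $(1-\beta)/2$ is optimal by \eqref{lower}. The range of $\beta$ is optimal because, for independent data,
\[
\E e_0^2\ge N^{\beta-1}\|V\|_2^2-N^{-1}\|\rho_0\|_2^2,
\]
which does not tend to zero if $\beta\ge1$.

For the exponent $\beta/d$, take $K=0$, $\sigma=0$, $\nu=\mathrm{Id}$, $F=(\sin2\pi x_1,0,\dots,0)$, independent data with $\rho_0=1$, and $V$ with $\int z_1V\,dz\ne0$. For small $t>0$ the Fourier coefficient of $\rho_t$ at $(1,0,\dots,0)$ is not zero, so $\mathcal B_N\ge c\eps$. By Theorem \ref{exact}(i) the error is at least $cN^{-\beta/d}$, while $\Lm{e_0}\le C\delta$ by \eqref{fluct} below.

Particular mollifiers can do better. If $V$ is even and $\rho\in L^m(\Omega;L^\infty H^2_q)$, then $\Lm{\mathcal B_N}\le C\eps^2$, and Theorem \ref{exact}(i) gives the exponent $\min(2\beta/d,(1-\beta)/2)$ for independent data.
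\end{rem}

Let $\|\cdot\|_0$ be the Kantorovich--Rubinstein norm, dual to the $1$-Lipschitz functions bounded by $1$.

\begin{cor}
The bound \eqref{upper} also holds for $\sup_{t\le T}\|S^N_t-\rho_t\|_0$.
\end{cor}
\begin{proof}
We have $\|S^N_t-\rho^N_t\|_0\le\eps$ and $\|\rho^N_t-\rho_t\|_0\le\|\rho^N_t-\rho_t\|_q$.
\end{proof}

\subsection{Application to some stochastic PDEs}

The physical models have $F(x,v)=v$, which is unbounded. We remove the cut-off by the localization used in \cite{ORT,KOS}. There it gives estimates in probability; here it preserves all moments.

\begin{cor}\label{nocut}
Suppose that $F$ is only locally Lipschitz. Let $\widetilde F(x,v)=F(x,\Pi v)$, where $\Pi$ is the projection on the ball of radius $C_K(R_0+1)$ and $R_0$ is as in Definition \ref{defsol}. Then Theorem \ref{exact} remains true, with $u$ computed from $\widetilde F$. There is $c_*>0$ such that \eqref{upper} and \eqref{lower} remain true for initial positions satisfying $e_0\le c_*$ w.o.p.
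\end{cor}
\begin{proof}
The field $\widetilde F$ satisfies $(\mathbf A^F)$, and $\rho$ also solves \eqref{spde} with $\widetilde F$. Consider the particle system with $\widetilde F$, and take $c_*=\min(1,1/(2C_*))$, with $C_*$ as in \eqref{wop} below. By \eqref{wop}, $\|\rho^N-\rho\|_{T,q}\le1$ w.o.p. On this event $\Pi$ is inactive, so the two particle systems coincide. For independent data, \eqref{fluct} gives $e_0\le\|V^N*\rho_0-\rho_0\|_q+C\delta\le c_*$ w.o.p.
\end{proof}

If $|K(x)|+|x||\nabla K(x)|\le C|x|^{-a}$ with $0<a<d$, then $(\mathbf A^K)$ holds for every $q\ge2$ with $q>d/(d-a)$. There is no sign condition.

\paragraph{Biot--Savart kernel and the $2d$ Navier--Stokes equation.}
Here $a=1$ and $q>2$. For independent data with $\rho_0\in H^1_q$, the choice $\beta=1/2$ gives an error of exact order $N^{-1/4}$. The best exponents in \cite{KOS} and \cite{ORT} are below $1/8$ and $1/6$, respectively.

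\paragraph{Parabolic--elliptic Keller--Segel models.}
Here $d\ge2$, $a=d-1$ and $q>d$. For the same data, $\beta=d/(d+2)$ gives the exact order $N^{-1/(d+2)}$ on any interval on which the solution exists. The exponent $\varkappa_0$ is always below $1/(2d+4)$.

\medskip
The local case $K=\delta_0$ of \cite[Theorem 3]{KOS} does not satisfy $(\mathbf A^K)$ and is not treated here.

\subsection{Heuristic deduction}

A ball of radius $\eps$ contains about $N^{1-\beta}=\delta^{-2}$ particles. If they were independent, their number would fluctuate by a relative amount $\delta$, while averaging over the ball would create a bias $\eps$. This suggests \eqref{rate}.

To recover independence, we give each particle the Girsanov density $D^i$ that changes its own drift into $\bar b$. A product of such densities changes the drifts of a whole set of particles. Keeping each particle with probability proportional to $D^i$ therefore leaves a conditionally independent sample. Since $K*V^N$ is less singular than $V^N$, one expects $|D^i-1|\ll\delta$, and then too few particles are rejected to affect the error.

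\subsection{Definition of solution}

\begin{defn}\label{defsol}
A solution of \eqref{spde} on $[0,T]$ is a process $\rho$ of probability densities, adapted to the filtration of $B$, with paths in $C([0,T];L^q)\cap L^2(0,T;H^1)$. It satisfies \eqref{spde} in the sense of distributions, and $\|\rho\|_{T,q}\le R_0$ a.s.\ for some constant $R_0$.
\end{defn}

By \cite[Theorem 1]{KOS}, if $q>d$ and $\rho_0\in H^{1-2/q}_q$, such a solution exists for some $T>0$, both under $(\mathbf A^F)$ and for $F(x,v)=v$. Our results apply on every interval on which a solution is given.

\section{Proof of the main theorems}

We may assume that $N$ is large. Until the initial positions are conditioned on in Section \ref{sec:main}, they are independent and $\|u_0\|_q\le R$. The following comparison between $u$ and $\rho$ is proved in Appendix \ref{apB}.

\begin{prop}\label{pde}
\begin{enumerate}
\item[(i)] Almost surely, $\|u-\rho\|_{T,q}\le C_*\|u_0-\rho_0\|_q+\eps\,\Xi$. Here $C_*$ is a constant independent of $R$, and each moment of $\Xi$ is bounded uniformly in $N$.
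\item[(ii)] If $\mu_0=\rho_0$, then $\mu$ has a density and, almost surely,
\[
\|\mu-\rho\|_{T,q}\le C\mathcal B_N,\qquad c\,\mathcal B_N\le\|u-\rho\|_{T,q}\le C\mathcal B_N .
\]
\item[(iii)] The functions $u^i_t=V^N*P^i_t$ satisfy $\E\int_0^T\|u^i_t\|_{H^1}^2dt\le CN^\beta$.
\end{enumerate}
Part (i) holds, with the same constants, for any mollification scale $\ell\in(0,1]$ in place of $\eps$.
\end{prop}

By (i), there is a constant $R'>R$ such that
\begin{equation}\label{Rprime}
\|u\|_{T,q}<R'\quad\text{w.o.p.}
\end{equation}

Suprema will be taken over a \emph{grid} in $[0,T]\times\Td$ of mesh $N^{-k_0}$, with $k_0\ge20$ fixed. All particles below have bounded drift and diffusion coefficients. By Kolmogorov's criterion, their $\frac14$-H\"older seminorms in time have bounded moments. So, w.o.p., these seminorms and their conditional expectations given $B$ are at most $N$. Since $\|\nabla V^N\|_\infty\le CN^2$, the mollified empirical measures and $u$ then vary by at most $CN^{-2}$ on each cell of the grid.

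\subsection{Proof of Theorem \ref{coupling}}

Call $\bar b$ \emph{admissible} if it is progressive for the filtration of $B$, bounded by $L$, and Lipschitz in $x$ with a deterministic constant, which may depend on $N$. The drifts \eqref{selfcons} and $\bar b=0$ are admissible. Define the bounded processes
\[
\alpha^i_t=\nu_t(X^i_t)^{-1}\big(F(\cdot,K*\rho^N_t)-\bar b_t\big)(X^i_t)
\]
and the weights
\[
D^i_t=\exp\Big(-\int_0^t\alpha^i_s\cdot dW^i_s-\frac12\int_0^t|\alpha^i_s|^2ds\Big).
\]
For a stopping time $\tau\le T$, let $X^{i,\tau}$ be equal to $X^i$ up to time $\tau$, and solve \eqref{ref} with $W=W^i$ afterwards.

\begin{lem}\label{product}
Let $\bar b$ be admissible. For every $I\subset\{1,\dots,N\}$ and all bounded measurable functions $\phi_i$ on path space,
\[
\E^B\prod_{i\in I}D^i_\tau\,\phi_i(X^{i,\tau})=\prod_{i\in I}\langle P^i,\phi_i\rangle .
\]
\end{lem}
\begin{proof}
The $W^i$ are independent, so $\prod_{i\in I}D^i_\tau$ is the stochastic exponential of $-\sum_{i\in I}\int_0^\tau\alpha^i\cdot dW^i$. Let $\mathbb Q$ have this density with respect to $\PP$. Then $\mathbb Q=\PP$ on $\mathcal F_0$. By Girsanov's theorem, $B$ and the processes $\widetilde W^i=W^i+\int_0^{\cdot\wedge\tau}\alpha^i ds$, $i\in I$, are independent $(\mathcal F_t)$-Brownian motions under $\mathbb Q$.

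For $i\in I$, $X^{i,\tau}$ solves \eqref{ref} driven by $(\widetilde W^i,B)$. This equation has Lipschitz coefficients that depend only on $B$, so $X^{i,\tau}$ is a measurable function of $(X^i_0,\widetilde W^i,B)$. Under $\mathbb Q$, given $B$, these processes are thus independent with laws $P^i$. As $B$ has the same law under $\PP$ and $\mathbb Q$, testing against bounded functions of $B$ gives the formula.
\end{proof}

The weighted particles need not be independent, but the product formula is enough for Bernstein's inequality.

\begin{lem}\label{bern}
Let $\xi_1,\dots,\xi_N$ take values in $[0,A]$, with $A$ deterministic, and suppose that $\E^B\prod_{i\in I}\xi_i=\prod_{i\in I}\E^B\xi_i$ for every $I$. Put $y=\frac1N\sum_i\E^B\xi_i$ and $z=AN^{-1}\log^2N$. Then, w.o.p.,
\[
\Big|\avg\xi_i-y\Big|\le C(\sqrt{yz}+z),\qquad\text{and hence}\qquad\avg\xi_i\le2y+Cz.
\]
\end{lem}
\begin{proof}
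For real $s$, convexity gives $e^{s\xi_i/A}\le1+(e^s-1)\xi_i/A$. Expanding the product,
\[
\E^Be^{s\sum_i\xi_i/A}\le\prod_i\big(1+(e^s-1)\E^B\xi_i/A\big)\le\exp\big((e^s-1)Ny/A\big).
\]
The right-hand side is the Laplace transform of a Poisson law. Chernoff's bound gives the claim with failure probability at most $2e^{-\log^2N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupling}]
Take $\bar b$ as in \eqref{selfcons}, and let
\[
\tau=T\wedge\inf\Big\{t:\ \max_i|D^i_t-1|\ge\kappa\ \text{ or }\ \|u_t\|_q\ge R'\Big\}.
\]
Up to time $\tau$ the weights lie in $[1-\kappa,1+\kappa]\subset[\frac12,\frac32]$.

\emph{Step 1: the force field.} Put $K_N=K*V^N$, $p=r/q'>1$, and
\[
\eta_t=\|K*(\rho^N_t-u_t)\|_\infty,\qquad\text{so that }|\alpha^i_t|\le C\eta_t .
\]
We have $\|K_N\|_\infty\le CN^{\beta/r}$. On $\{t\le\tau\}$, Jensen's and H\"older's inequalities give
\[
|K_N|*\mu_t\le|K|*u_t\le\|K\|_{q'}R',\qquad|K_N|^p*\mu_t\le|K|^p*u_t\le\|K\|_r^pR'.
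\]
Fix $t$, and use Lemma \ref{product} with the stopping time $\tau\wedge t$. It allows us to apply Lemma \ref{bern} to
\[
\xi_i=D^i_{\tau\wedge t}\,\phi(x-X^{i,\tau\wedge t}_t),
\]
where $\phi$ is $|K_N|^p$, or the positive or negative part of a component of $K_N$. These functions have Lipschitz constant at most $CN^2$, so it suffices to take $x$ in the grid. Therefore, w.o.p., if $t\le\tau$, then for all $x$
\begin{gather*}
\Big|\avg D^i_tK_N(x-X^i_t)-K*u_t(x)\Big|\le C\kappa N^{-\theta}\log^2N,\\
\avg|K_N(x-X^i_t)|^p\le C+CN^{\beta/q'-1}\log^2N\le C.
\end{gather*}
Now write $1=D^i_t+(1-D^i_t)$ in the sum defining $K*\rho^N_t$, and apply H\"older's inequality in $i$ to the second part. We obtain, w.o.p.,
\begin{equation}\label{eta}
\eta_t\mathbf 1_{t\le\tau}\le C\kappa N^{-\theta}\log^2N+C\Big(\avg|D^i_{t\wedge\tau}-1|^{p'}\Big)^{1/p'}.
\end{equation}
On the exceptional event we still have $\eta_t\le CN$.

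\emph{Step 2: $\tau=T$ w.o.p.} Let $m\ge\max(2,p')$ and
\[
\Delta(t)=\max_i\E\sup_{s\le t\wedge\tau}|D^i_s-1|^m .
\]
Since $dD^i=-D^i\alpha^i\cdot dW^i$, the Burkholder--Davis--Gundy inequality and \eqref{eta} give
\[
\Delta(t)\le C\int_0^t\E\big[\eta_s^m\mathbf 1_{s\le\tau}\big]ds\le C(\kappa N^{-\theta}\log^2N)^m+C\int_0^t\Delta(s)\,ds .
\]
By Gr\"onwall's lemma and Markov's inequality,
\[
\PP\Big(\max_i\sup_{s\le\tau}|D^i_s-1|\ge\kappa\Big)\le CN^{1-m\theta}\log^{2m}N .
\]
As $m$ is arbitrary, this and \eqref{Rprime} prove the claim.

\emph{Step 3: rejection sampling.} Extend the space by independent uniform variables $\chi_i$ on $[0,1]$. Also add solutions $\widetilde X^i$ of \eqref{ref} with the same $B$, new independent initial positions of laws $\pi_i$, and new independent idiosyncratic noises. Set
\[
\bar X^i=\begin{cases}X^{i,\tau}&\text{if }\chi_i\le D^i_\tau/(1+\kappa),\\ \widetilde X^i&\text{otherwise.}\end{cases}
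\]
For bounded $\phi_i$, write $\bar\phi_i=\langle P^i,\phi_i\rangle$. Integrating out the new variables gives
\[
\E^B\prod_{i=1}^N\phi_i(\bar X^i)=\E^B\prod_{i=1}^N\Big(\bar\phi_i+\frac{D^i_\tau}{1+\kappa}\big(\phi_i(X^{i,\tau})-\bar\phi_i\big)\Big)=\prod_{i=1}^N\bar\phi_i .
\]
The last equality holds because, by Lemma \ref{product}, $\E^B\prod_{i\in I}D^i_\tau(\phi_i(X^{i,\tau})-\bar\phi_i)=0$ for every nonempty $I$. So the $\bar X^i$ have the required conditional law.

\emph{Step 4: the rejected particles.} Since $D^i_\tau/(1+\kappa)\ge1-2\kappa$, every rejected index belongs to $J=\{i:\chi_i>1-2\kappa\}$. The cardinality of $J$ is binomial with mean $2\kappa N\ge N^{1/2}$, so it is at most $4\kappa N$ w.o.p. With Step 2, this proves (i).

On $\{\tau=T\}$, using $2D^i_\tau\ge1$, we have
\[
|\rho^N_t-\bar\rho^N_t|(x)\le\avg\mathbf 1_{i\in J}\Big(2D^i_\tau V^N(x-X^{i,\tau}_t)+V^N(x-\widetilde X^i_t)\Big).
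\]
The set $J$ is independent of $B$, the weights and the processes $X^{i,\tau},\widetilde X^i$. Hence Lemma \ref{bern} applies to each of the two sums, with $A=CN^\beta$ and $y\le4\kappa u_t(x)$. This gives (ii) on the grid, and then everywhere.
\end{proof}

By \eqref{Rprime} and Theorem \ref{coupling}(ii),
\begin{equation}\label{transfer}
\|\rho^N-\bar\rho^N\|_{T,q}\le N^{-c}\delta\quad\text{w.o.p.}
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

We first analyse the conditionally independent particles. Let $\varsigma_t(x)^2$ be the variance of $\bar\rho^N_t(x)$ given $B$. Then
\begin{equation}\label{var}
\varsigma_t^2=\frac1N(V^N)^2*\mu_t-\frac1{N^2}\sum_{i=1}^N(u^i_t)^2\le C\delta^2u_t .
\end{equation}
For $H,\varsigma\in L^q$, let $\Gamma(H,\varsigma)$ be the norm of $H(x)+\varsigma(x)z$ in $L^q(dx\otimes\mathcal N(dz))$.

\begin{lem}\label{indep}
Fix $\iota>0$. Let $t\le T$, and let $H$ be an $L^q$-valued function of $B$ with $\|H\|_q\le C$. Then, w.o.p.,
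\[
\big|\,\|H+\bar\rho^N_t-u_t\|_q-\Gamma(H,\varsigma_t)\big|\le\iota\delta .
\]
\end{lem}
\begin{proof}
We condition on a path of $B$ for which $\|u\|_{T,q}<R'$. Write
\[
Z=\bar\rho^N_t-u_t=\sum_i\xi_i,\qquad\xi_i=N^{-1}\big(V^N(\cdot-\bar X^i_t)-u^i_t\big).
\]
The $\xi_i$ are independent and centred, with $\|\xi_i\|_\infty\le C\delta^2$ and $\|\xi_i\|_q\le C\delta^2N^{-\beta/q}$.

\emph{The $q$-th moment.} Consider a sum of independent centred real variables bounded by $A$, with total variance $\varsigma^2$. By Rosenthal's inequality, its $L^{q+1}$ norm is at most $C(\varsigma+A)$. Together with Lindeberg's theorem, this shows that its $q$-Wasserstein distance to the centred Gaussian law of variance $\varsigma^2$ is $o(\varsigma)$ as $A/\varsigma\to0$. Hence that distance is at most $\iota'\varsigma+C_{\iota'}A$, for any $\iota'>0$. Apply this to $Z(x)$ and integrate in $x$. By \eqref{var},
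\begin{equation}\label{clt}
\big|(\E^B\|H+Z\|_q^q)^{1/q}-\Gamma(H,\varsigma_t)\big|\le C\iota'\delta+C_{\iota'}\delta^2 .
\end{equation}
Taking $H=0$ gives $\E^B\|Z\|_q\le C\delta$.

\emph{Concentration.} We use Talagrand's inequality in the form of Klein and Rio \cite[Theorems 1.1(c) and 1.2(c)]{KR}. Let $S=\sup_g\sum_i\xi_i(g)$, where $g$ ranges over a countable set and the $\xi_i$ are independent and centred. If $|\xi_i(g)|\le A$ and $\sum_i\E\xi_i(g)^2\le v$ for all $g$, then
\[
\PP(|S-\E S|\ge y)\le2\exp\Big(-\frac{y^2}{2v+4A\,\E S+3Ay}\Big).
\]
We take $\xi_i(g)=\langle\xi_i,g\rangle$ with $\|g\|_{q'}\le1$, so $A\le C\delta^2N^{-\beta/q}$. With $\check g(y)=\int V^N(x-y)|g(x)|dx$,
\[
\sum_i\E^B\langle\xi_i,g\rangle^2\le\frac{\langle\mu_t,\check g^2\rangle}N\le\frac{\|\check g\|_\infty\langle u_t,|g|\rangle}N\le\frac{\|V^N\|_qR'}N\le C\delta^2N^{-\beta/q}.
\]
Split a countable dense subset of the unit ball of $L^{q'}$ into at most $CN$ nonempty classes, such that on the $k$-th class $\langle H,g\rangle$ is within $1/N$ of a constant $h_k$. Let $S_k$ be the supremum of $\langle Z,g\rangle$ over that class. Then $\|H+Z\|_q$ is within $1/N$ of $\max_k(h_k+S_k)$, and $0\le\E^BS_k\le C\delta$.

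By the inequality above, $S_k-\E^BS_k$ has $L^m$ norm at most $C_m\delta N^{-\beta/(2q)}$, for every $m$. Taking the maximum over $k$ costs a factor $CN^{1/m}$. So, in every $L^m$, $\|H+Z\|_q$ is within $C_m\delta N^{-\beta/(4q)}$ of the constant $\max_k(h_k+\E^BS_k)$. The same then holds with $(\E^B\|H+Z\|_q^q)^{1/q}$ in place of that constant. Markov's inequality and \eqref{clt} finish the proof.
\end{proof}

Apply Lemma \ref{indep} with $H=0$ at the grid times. With \eqref{transfer} and \eqref{var}, we obtain
\begin{equation}\label{fluct}
\|\rho^N-u\|_{T,q}\le C\delta\quad\text{w.o.p.}
\end{equation}
For configurations far from $\rho_0$ we need the following bound, proved in Appendix \ref{apA}.

\begin{lem}\label{apriori}
For all deterministic initial positions, $\Lm{\|\rho^N\|_{T,q}}\le C\|\rho^N_0\|_q$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
The initial positions are independent of the Brownian motions. By conditioning, it suffices to prove both bounds uniformly over deterministic configurations. Then $\mu_0=S^N_0$ and $u_0=\rho^N_0$.

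Suppose that $e_0>1$. By Lemma \ref{apriori}, the left-hand side of \eqref{upper} is at most $C(R_0+e_0)\le Ce_0$. It is also at least $e_0>1$, which gives \eqref{lower}.

Suppose now that $e_0\le1$, so that we may take $R=R_0+1$. By Proposition \ref{pde}(i) and \eqref{fluct},
\begin{equation}\label{wop}
\|\rho^N-\rho\|_{T,q}\le C_*e_0+\eps\,\Xi+C\delta\quad\text{w.o.p.}
\end{equation}
Taking moments proves \eqref{upper}.

For the lower bound, $\rho_t$ is a function of $B$, so \eqref{var} gives
\[
\E\int_0^T\|\bar\rho^N_t-\rho_t\|_2^2dt\ge\E\int_0^T\|\varsigma_t\|_2^2dt=T\delta^2\|V\|_2^2-\frac1{N^2}\sum_i\E\int_0^T\|u^i_t\|_2^2dt .
\]
Nash's inequality for the probability density $u^i_t$ reads $\|u^i_t\|_2^{2+4/d}\le C\|u^i_t\|_{H^1}^2$. By Proposition \ref{pde}(iii) and Jensen's inequality, the subtracted term is at most $CN^{-1+\beta d/(d+2)}=o(\delta^2)$. Since $q,m\ge2$, this and \eqref{transfer} prove \eqref{lower}.
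\end{proof}

\subsection{Proof of Theorem \ref{exact}}

\begin{proof}
Here $\mu_0=\rho_0$, so we may take $R=R_0$.

(i) By \eqref{fluct} and Proposition \ref{pde}(ii), the error is at most $C\delta+C\Lm{\mathcal B_N}$ and at least $c\Lm{\mathcal B_N}-C\delta$. By \eqref{lower} it is also at least $c\delta$. A convex combination of the two lower bounds gives the claim.

(ii) Put $\widetilde V=V^2/\|V\|_2^2$. All the $u^i$ equal $u$, so \eqref{var} becomes
\[
\delta^{-2}\varsigma_t^2=\|V\|_2^2\,\widetilde V_\eps*\mu_t-N^{-\beta}u_t^2 .
\]
Almost surely, $\{\rho_t:t\le T\}$ is compact in $L^q$. Hence $\mathcal B_N$ and $\|\widetilde V_\eps*\rho-\rho\|_{T,q}$ tend to zero, and both are bounded by $2R_0$. By Proposition \ref{pde}(ii) and the inequality $|\sqrt a-\sqrt{a'}|^2\le|a-a'|$,
\begin{equation}\label{varlim}
\sup_{t\le T}\big\|\delta^{-1}\varsigma_t-\|V\|_2\sqrt{\rho_t}\big\|_q\longrightarrow0\quad\text{a.s.\ and boundedly.}
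\end{equation}
Apply Lemma \ref{indep} with $H=u_t-\rho_t$, for arbitrarily small $\iota$. Together with \eqref{transfer} and \eqref{varlim}, it proves (ii) with the supremum restricted to the grid times.

To pass to all times we need a modulus of continuity for $\rho$. We may assume $\zeta\le1$. Let $u^{(\ell)}$ be the function $u$ constructed at the scale $\ell=N^{-2/\zeta}$. Then $\|V_\ell*\rho_0-\rho_0\|_q\le CN^{-2}$, and Proposition \ref{pde}(i) gives $\|u^{(\ell)}-\rho\|_{T,q}\le1/N$ w.o.p. As in the discussion of the grid, w.o.p.,
\[
\|u^{(\ell)}_t-u^{(\ell)}_s\|_\infty\le C\ell^{-d-1}N|t-s|^{1/4}\qquad\text{for all }s,t\le T.
\]
For $k_0$ large enough, $\rho$ therefore varies by at most $3/N$ in $L^q$ between neighbouring grid times. Both main terms in (ii) then vary by at most $C/N+C\delta N^{-1/2}=o(\delta)$.

(iii) Now $\|u_0-\rho_0\|_q\le C\eps$. By Proposition \ref{pde}(i), $\Lm{\|u-\rho\|_{T,q}}\le C\eps$, which is $o(\delta)$ for $\beta>d/(d+2)$. So $u_t-\rho_t$ can be dropped from the formula in (ii).
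\end{proof}

\appendix
\section{A uniform bound for the mollified empirical measure}\label{apA}

\begin{proof}[Proof of Lemma \ref{apriori}]
In this proof $\bar b=0$, and $u$ and $D^i$ refer to this choice. By Lemma \ref{linear}(b) below, the variable
\[
\Theta=\sup_{t\le T}\big(\|u_t\|_q+\sqrt t\,\|\nabla u_t\|_q\big)\ge1
\]
satisfies $\Lm\Theta\le C\|\rho^N_0\|_q$ for every $m$. Put $y^i_t=(1/D^i_t-1)_+$. The $\alpha^i$ are bounded by a constant. Hence $\sup_tD^i_t$ and, by Kolmogorov's criterion, $\sup_tt^{-1/4}y^i_t$ have all moments bounded uniformly in $i$ and $N$.

Let $\tau$ be the first time at which some $D^i$ reaches $1/\delta$, or $T$ if there is none. Then $\tau=T$ w.o.p. Apply Lemmas \ref{product} and \ref{bern}, with stopping time $\tau\wedge t$ and $A=CN^\beta/\delta$. We obtain, w.o.p., for all grid times $t$ and all $x$,
\[
w_t(x):=\avg D^i_tV^N(x-X^i_t)\le2u_t(x)+C .
\]
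Fix $k>\max(q,2d)$. We have $1\le D^i+D^iy^i$ and $D^i(y^i)^k\le(y^i)^k$. H\"older's inequality in $i$ then gives
\[
\rho^N_t\le w_t+w_t^{1-1/k}\Big(\avg(y^i_t)^kV^N(\cdot-X^i_t)\Big)^{1/k}.
\]
The $L^k$ norm of the last factor is at most $t^{1/4}\Upsilon$, where
\[
\Upsilon=\Big(\avg\sup_{s\le T}s^{-k/4}(y^i_s)^k\Big)^{1/k}
\]
has bounded moments. Define $\tilde q$ by $1/\tilde q=1/q-1/k$. By the Gagliardo--Nirenberg inequality,
\[
\|u_t\|_{\tilde q}\le Ct^{-d/(2k)}\Theta\le Ct^{-1/4}\Theta .
\]
Since $w^{1-1/k}\le1+w$, H\"older's inequality in $x$ yields $\|\rho^N_t\|_q\le C\Theta(1+\Upsilon)$. This holds w.o.p.\ at all grid times, and hence at all times. Taking moments finishes the proof.
\end{proof}

\section{Comparison with the limiting equation}\label{apB}

Repeated indices are summed. For an admissible $\bar b$, put
\[
a=\tfrac12(\nu\nu^\top+\sigma\sigma^\top),\qquad\mathcal Lv=\partial_{ij}(a^{ij}v)-\partial_i(\bar b^iv).
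\]
We consider the equation
\begin{equation}\label{lin}
dU=(\mathcal LU+\partial_if^i+h)\,dt+(g^k-\sigma^{ik}\partial_iU)\,dB^k .
\end{equation}
Here $U$ is adapted and vector-valued, with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and deterministic initial value. The terms $f,g,h$ are progressive and a.s.\ square integrable, and $\mathcal L$ acts on each component. No constant below depends on the Lipschitz constant of $\bar b$.

\begin{lem}\label{energy}
Let $2\le p\le m$ and $t\le T$.
\begin{enumerate}
\item[(a)] If $g=h=0$, then $\|U\|_{t,p}^2\le C\|U_0\|_p^2+C\int_0^t\|f_s\|_p^2ds$ almost surely.
\item[(b)] There is $c_0>0$ such that, if $|f|^2+|g|^2+|U\cdot h|\le c_0|\nabla U|^2+G^2$, then
\[
\E\Big(\|U\|_{t,p}^p+\int_0^t\!\!\int|U|^{p-2}|\nabla U|^2\Big)^{m/p}\le C\|U_0\|_p^m+C\,\E\Big(\int_0^t\|G_s\|_p^2ds\Big)^{m/2}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $M\ge1$, let $\Phi(U)=\varphi(|U|)$, where $\varphi(0)=\varphi'(0)=0$ and $\varphi''(s)=(s\wedge M)^{p-2}$. Put $\omega=(|U|\wedge M)^{p-2}$. Uniformly in $M$,
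\[
c\,\omega\,\mathrm{Id}\le\Phi''(U)\le\omega\,\mathrm{Id},\qquad c\,\omega|U|^2\le\Phi(U)\le\omega|U|^2,
\]
and $\Phi'(U)$ is $U$ times a scalar in $[0,\omega]$. Set
\[
\mathcal E_t=\int\Phi(U_t),\quad\mathcal D_t=\int_0^t\!\!\int\omega|\nabla U|^2,\quad\mathcal I_t=\int_0^t\!\!\int\omega\big(|f|^2+|g|^2+|U\cdot h|\big),
\]
and $\mathcal E^*_t=\sup_{s\le t}\mathcal E_s$.

It\^o's formula applies to $\mathcal E$: mollify $U$ in $x$ and pass to the limit, using that $\Phi''$ is bounded and continuous. The transport part of the martingale vanishes because $\sigma$ is divergence free. The terms quadratic in $\nabla U$ combine to
\[
-\tfrac12(\nu\nu^\top)^{ij}\,\Phi''(U)(\partial_iU,\partial_jU)\le-c\,\omega|\nabla U|^2 .
\]
Estimate the cross terms by Young's inequality, using that $\bar b$ and $\nabla a$ are bounded. Gr\"onwall's lemma then gives
\[
\mathcal E^*_t+\mathcal D_t\le C\Big(\mathcal E_0+\mathcal I_t+\sup_{s\le t}|\mathcal M_s|\Big),\qquad\mathcal M_t=\int_0^t\!\!\int\Phi'(U)\cdot g^k\,dx\,dB^k .
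\]
By the Cauchy--Schwarz inequality, $\langle\mathcal M\rangle_t\le C\mathcal E^*_t\,\mathcal I_t$. By H\"older's inequality, $\int\omega G^2\le C\mathcal E^{1-2/p}\|G\|_p^2$.

In case (a), $\mathcal M=0$, and we take $G=|f|$ and use Young's inequality. In case (b), stop when $\mathcal E^*+\mathcal D$ reaches a large level. The Burkholder--Davis--Gundy and Young inequalities bound $\mathcal E^*_t+\mathcal D_t$ in $L^{m/p}(\Omega)$ by a constant times $\mathcal E_0+\|\mathcal I_t\|_{L^{m/p}(\Omega)}$. Moreover,
\[
\mathcal I_t\le c_0\mathcal D_t+C(\mathcal E^*_t)^{1-2/p}\int_0^t\|G_s\|_p^2ds .
\]
For small $c_0$ the first term is absorbed, and Young's inequality handles the second. Finally, remove the stopping and let $M\to\infty$.
\end{proof}

In the next lemma, $\eps\in(0,1]$ and the initial law $\mu_0$ are arbitrary. We let $\mu_t$ be the conditional law of the solution of \eqref{ref}, and $u=V_\eps*\mu$. Let $\tilde u$ solve \eqref{lin} with $f=g=h=0$ and $\tilde u_0=u_0$. This coercive linear equation has a unique variational solution \cite{KRo}.

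\begin{lem}\label{linear}
Let $\bar b$ be admissible and $m\ge q$. The constants below do not depend on $\eps$ or $\mu_0$.
\begin{enumerate}
\item[(a)] $\Lm{\|u\|_{T,q}}\le C\|u_0\|_q$ and $\E\int_0^T\|u_t\|_{H^1}^2dt\le C\|u_0\|_2^2$.
\item[(b)] Put $\Lambda^2=\int_0^T\|\nabla\bar b_t\|_\infty^2dt$ and
\[
\Theta=\sup_{t\le T}\big(\|u_t\|_q+\sqrt t\,\|\nabla u_t\|_q+\eps^{-1}\|u_t-\tilde u_t\|_q\big).
\]
Then $\Lm\Theta\le C\|u_0\|_q+C\Lm{\Lambda\,\|u\|_{T,q}}$.
\end{enumerate}
\end{lem}
\begin{proof}
By It\^o's formula and conditioning on $B$,
\[
d\mu=\mathcal L\mu\,dt-\partial_i(\sigma^{ik}\mu)\,dB^k
\]
in the sense of distributions. Let $\hat u(x)=\eps^{-d}\mu(\{y:|x-y|\le\eps/2\})$. The closed ball of radius $\frac12$ is covered by finitely many translates of a ball on which $V\ge c$. Since $\mu\ge0$, it follows that $\|\hat u\|_p\le C\|u\|_p$ for every $p$.

For $\psi\in C^1$ supported in $\{|z|<\frac12\}$, put $u^\psi=\psi_\eps*\mu$ and
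\[
Q_\phi(x)=\int\psi_\eps(x-y)\big(\phi(y)-\phi(x)\big)\mu(dy).
\]
Then $u^\psi$ solves \eqref{lin} with $h=0$,
\[
f^i=\partial_jQ_{a^{ij}}-Q_{\bar b^i},\qquad g^k=-\partial_iQ_{\sigma^{ik}}.
\]
We have
\[
\partial_jQ_\phi(x)=\int\partial_j\psi_\eps(x-y)\big(\phi(y)-\phi(x)\big)\mu(dy)-\partial_j\phi(x)\,u^\psi(x).
\]
Since $a$ and $\sigma$ are Lipschitz and $\bar b$ is bounded,
\begin{equation}\label{crude}
|f|+|g|\le C\hat u .
\end{equation}
Part (a) follows from Lemma \ref{energy}(b), with $\psi=V$ and $p=q$ or $p=2$, and Gr\"onwall's lemma.

For (b) we need a finer bound. If $\phi\in C^2$, Taylor's formula gives
\begin{align*}
\partial_jQ_\phi(x)&=-\partial_l\phi(x)\int\big[(x-y)_l\,\partial_j\psi_\eps(x-y)+\mathbf 1_{j=l}\,\psi_\eps(x-y)\big]\mu(dy)+O(\eps\hat u)\\
&=-\eps\,\partial_l\phi\;\partial_ju^{z_l\psi}+O(\eps\hat u),
\end{align*}
where $z_l\psi$ is the function $z\mapsto z_l\psi(z)$. Also $|Q_{\bar b}|\le C\eps\|\nabla\bar b\|_\infty\hat u$. Therefore
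\begin{equation}\label{fine}
|f|+|g|\le C\eps\Big(\sum_l|\nabla u^{z_l\psi}|+(1+\|\nabla\bar b\|_\infty)\hat u\Big).
\end{equation}
We absorb the gradients in \eqref{fine} by estimating all the relevant mollifications together. With $\vartheta_t=\sqrt{t+\eps^2}$ and a small constant $c_1\in(0,1)$, consider the vector
\[
U=\Big(c_1\eps^{-1}(u-\tilde u),\ \ c_1\vartheta\nabla u,\ \ u,\ \ (u^{z_lV})_l,\ \ (u^{z_l\partial_jV})_{j,l}\Big).
\]
All the kernels involved are $C^1$, and $\partial_ju=\eps^{-1}u^{\partial_jV}$. So $U$ solves \eqref{lin}, and $|U_0|\le C\hat u_0$. Only the second block contributes to $h$, and $U\cdot h=\frac12c_1^2|\nabla u|^2$.

Use \eqref{fine} with $\psi=V$ for the first block and with $\psi=\partial_jV$ for the second. Use \eqref{crude} for the other blocks. This gives
\[
|f|^2+|g|^2+|U\cdot h|\le Cc_1^2|\nabla U|^2+C(1+\|\nabla\bar b\|_\infty^2)\hat u^2 ,
\]
with $C$ independent of $c_1$. Choose $c_1$ so that $Cc_1^2\le c_0$. Lemma \ref{energy}(b) and part (a) then prove (b).
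\end{proof}

\begin{proof}[Proof of Proposition \ref{pde}]
(i) By \eqref{Kreg}, for $\ell\le1$ we have $\|K-K*V_\ell\|_{q'}\le C\ell^\gamma$ and $\|K*\nabla V_\ell\|_{q'}\le C\ell^{\gamma-1}$. Hence
\[
\|K*\nabla v\|_\infty\le C\big(\ell^\gamma\|\nabla v\|_q+\ell^{\gamma-1}\|v\|_q\big).
\]
Take $v=u_t$ and $\ell=\|u_t\|_q/(\|u_t\|_q+\|\nabla u_t\|_q)$. For the drift \eqref{selfcons} we obtain
\[
\|\nabla\bar b_t\|_\infty\le C\Big(1+\|u\|_{T,q}^\gamma\big(\Theta/\sqrt t\big)^{1-\gamma}\Big),\qquad\text{so}\quad\Lambda\le C\big(1+\|u\|_{T,q}^\gamma\Theta^{1-\gamma}\big).
\]
Lemma \ref{linear} and H\"older's inequality now give $\Lm\Theta\le C+C\Lm\Theta^{1-\gamma}$, with $C$ depending on $R$. For fixed $\eps$ the variable $\Theta$ is bounded, because $u$ and $\nabla u$ are bounded and Lemma \ref{energy}(a) applies to $\tilde u$. We conclude that $\Lm\Theta\le C$ for every $m$.

Put $b=F(\cdot,K*\rho)$. The difference $\tilde u-\rho$ solves \eqref{lin} with $g=h=0$ and $f=(b-\bar b)\rho$, and
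\[
\|f_t\|_q\le LC_KR_0\|u_t-\rho_t\|_q\le C\big(\|\tilde u_t-\rho_t\|_q+\eps\Theta\big).
\]
By Lemma \ref{energy}(a) and Gr\"onwall's lemma, $\|\tilde u-\rho\|_{T,q}\le C_*\|u_0-\rho_0\|_q+C\eps\Theta$. This proves (i) with $\Xi=C\Theta$. The relation between $\eps$ and $N$ was not used.

(ii) Keep $\bar b$ fixed, and let the mollification scale in Lemma \ref{linear}(a) tend to zero. Since $\rho_0\in L^2$, this shows that $\mu\in L^2(\Omega\times[0,T];H^1)$. So $\mu$ is the variational solution of \eqref{lin} with $f=g=h=0$. Applying Lemma \ref{energy}(a) to $\mu-\rho$ as above,
\[
\|\mu-\rho\|_{t,q}^2\le C\int_0^t\|u_s-\rho_s\|_q^2ds .
\]
Moreover, $u-\rho=V^N*(\mu-\rho)+(V^N*\rho-\rho)$. Gr\"onwall's lemma gives the two upper bounds. The same identity gives
\[
\mathcal B_N\le\|u-\rho\|_{T,q}+\|\mu-\rho\|_{T,q}\le C\|u-\rho\|_{T,q}.
\]

(iii) Apply Lemma \ref{linear}(a) with initial law $\pi_i$, and use $\|V^N*\pi_i\|_2^2\le N^\beta\|V\|_2^2$.
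\end{proof}

\end{document}
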